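\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Nowhere-zero $5$-flows of signed $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet [{\em J. Combin. Theory Ser. B} 34 (1983): 279--292] conjectured that every flow-admissible signed graph has a nowhere-zero $6$-flow. Kaiser and Rollov\'a [{\em SIAM J. Discrete Math.} 30 (2016): 1248--1258] verified this for series-parallel graphs. Up to simple reductions, the signed graphs known to need the value $6$ are two sporadic graphs and the rings made of an odd number of unbalanced $2$-circuits. In this paper we determine all signed $K_4$-minor-free graphs with flow number $6$. We prove that a connected flow-admissible signed $K_4$-minor-free graph has a nowhere-zero $5$-flow unless it is such a ring with its vertices expanded into balanced graphs. Consequently, in this class, nowhere-zero $5$-flows and nowhere-zero $\mathbb{Z}_5$-flows exist in the same graphs, and no circular flow number lies strictly between $5$ and $6$. The value $5$ is best possible.
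\end{abstract}

\section{Introduction}

All graphs in this paper are finite, and loops and parallel edges are allowed. A \emph{signed graph} is a graph $G$ together with a map $\sigma:E(G)\to\{1,-1\}$. The \emph{sign} of a path or a circuit is the product of the signs of its edges. A signed graph is \emph{balanced} if all its circuits are positive, and \emph{unbalanced} otherwise.

Each edge $e$ consists of two half-edges $h$ and $h'$. Consider a function $f$ from the half-edges to an abelian group with $f(h')=-\sigma(e)f(h)$ for every edge $e$. Its \emph{boundary} $\partial f(v)$ is the sum of $f$ over the half-edges at $v$, and $f$ is a \emph{flow} if $\partial f=0$. For real $f$ we write $|f(e)|=|f(h)|$. A real flow with $1\le |f(e)|\le r-1$ for all $e$ is a \emph{circular $r$-flow}. If it is integer-valued and $r$ is an integer, it is a \emph{nowhere-zero $r$-flow}. A signed graph $G$ is \emph{flow-admissible} if it has a nowhere-zero $k$-flow for some $k$. The least such $k$ is the \emph{flow number} $\Phi(G)$. The infimum of those $r$ for which $G$ has a circular $r$-flow is the \emph{circular flow number} $\Phi_c(G)$.

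\begin{conjecture}[Bouchet \cite{Bouchet}]\label{conj}
Every flow-admissible signed graph has a nowhere-zero $6$-flow.
\end{conjecture}

General upper bounds on $\Phi$ include $11$, due to DeVos et al.\ \cite{DLLLZZ}, and $9$, due to Han, Li, Luo and Zhou \cite{HLLZ}. Nurse \cite{Nurse} proved the conjecture for cyclically $5$-edge-connected cubic graphs, and Kaiser and Rollov\'a \cite{KR} proved it for series-parallel graphs.

Very few signed graphs are known to attain the conjectured bound. Bouchet found a signed Petersen graph with flow number $6$, and M\'a\v{c}ajov\'a found a second graph by computer. Schubert and Steffen \cite{SS} gave an infinite family, in which an odd number of unbalanced $2$-circuits are joined by single edges into a ring. The survey of Kaiser, Lukot'ka and Rollov\'a \cite{KLR} records that, up to simple reductions, no other example appears to be known. Kompi\v{s}ov\'a and M\'a\v{c}ajov\'a \cite{KM} showed that the known examples also have circular flow number $6$. This is not automatic, since $\Phi-\Phi_c$ can be arbitrarily close to $3$ by a result of M\'a\v{c}ajov\'a and Steffen \cite{MS}. These facts leave the following problem open.

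\begin{problem}\label{prob}
Which signed graphs have flow number $6$? Do they all have circular flow number $6$?
\end{problem}

We solve Problem \ref{prob} for $K_4$-minor-free graphs, the class that contains the known infinite family. We do not solve it for general graphs, where a classification would in particular decide Tutte's $5$-flow conjecture.

\begin{definition}\label{def:necklace}
A signed graph $G$ is an \emph{odd necklace} if, for some odd $k\ge3$, its vertex set has a partition $V_1,\dots,V_{2k}$ (indices modulo $2k$) with the following properties.
\begin{itemize}
\item[\rm(1)] Each $G[V_i]$ is connected and balanced.
\item[\rm(2)] For each $j$, exactly two edges join $V_{2j-1}$ to $V_{2j}$, and $G[V_{2j-1}\cup V_{2j}]$ is unbalanced.
\item[\rm(3)] For each $j$, exactly one edge joins $V_{2j}$ to $V_{2j+1}$.
\item[\rm(4)] No other edge joins two different classes.
\end{itemize}
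\end{definition}

When every $G[V_i]$ is a single vertex without loops, these are the graphs of Schubert and Steffen.

\begin{theorem}\label{TH:main}
For a connected flow-admissible signed $K_4$-minor-free graph $G$, the following statements are equivalent.
\begin{itemize}
\item[\rm(1)] $G$ has no nowhere-zero $5$-flow.
\item[\rm(2)] $G$ has no nowhere-zero $\mathbb{Z}_5$-flow.
\item[\rm(3)] $\Phi_c(G)>5$.
\item[\rm(4)] $\Phi_c(G)=\Phi(G)=6$.
\item[\rm(5)] $G$ is an odd necklace.
\end{itemize}
\end{theorem}

Theorem \ref{TH:main} strengthens the theorem of Kaiser and Rollov\'a, and its proof does not use that theorem. The value $5$ is tight. To see this, attach a negative loop to each leaf of $K_{1,3}$. In a circular flow each of the three cut edges carries at least $2$, so one of them carries at least $4$.

The method is taken from the work of Lu, Luo, Miao and Zhang \cite{LLMZ} on signed circuit $6$-covers. They record how a cover meets the terminals of a two-terminal piece, and they show that large pieces can imitate a few tiny ones built from an unbalanced $2$-circuit. We do the same for $5$-flows. Every unbalanced piece turns out to imitate one unbalanced $2$-circuit, two of them in series, or an edge with a negative loop. Recording a partial flow by its pair of terminal values goes back to \cite{KR}, where it is done for $6$-flows.

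Section \ref{sec:prelim} collects notation and the obstruction given by odd necklaces. Section \ref{sec:traces} treats two-terminal signed graphs. Theorem \ref{TH:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\emph{Switching} at a vertex $v$ changes the signs of the non-loop edges at $v$. If we also negate $f$ on the half-edges at $v$, then $\partial f(v)$ is negated and all other boundary values are unchanged. So switching does not affect the existence of any of the flows above. A balanced graph can be switched to be all-positive, and in an all-positive graph the boundary values of any $f$ sum to zero.

We regard each loop as a block. A signed graph is balanced if and only if all its blocks are balanced. A \emph{$2$-connected} graph is a loopless block with at least two edges.

\begin{proposition}[Bouchet \cite{Bouchet}]\label{prop:adm}
A signed graph $G$ is flow-admissible if and only if there is no edge $e$ such that $G-e$ has more balanced components than $G$.
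\end{proposition}

The next lemma is the known obstruction (see \cite{SS,KM}), stated for Definition \ref{def:necklace}. We include its short proof.

\begin{lemma}\label{le:necklace}
An odd necklace has no nowhere-zero $\mathbb{Z}_5$-flow, and it has no circular $r$-flow with $r<6$.
\end{lemma}

\begin{proof}
Switch so that every $G[V_i]$ is all-positive. Then the two edges between $V_{2j-1}$ and $V_{2j}$ have opposite signs. Let $f$ be a flow, and let $u_j,v_j$ be its values on the half-edges of these two edges in $V_{2j-1}$. Let $a_j$ be its value on a half-edge of the edge between $V_{2j}$ and $V_{2j+1}$. Summing $\partial f$ over $V_{2j-1}$ and over $V_{2j}$ gives
\[
a_{j-1}=\pm(u_j+v_j),\qquad a_j=\pm(u_j-v_j).
\]

Suppose that $f$ is a nowhere-zero $\mathbb{Z}_5$-flow. Then $a_{j-1}^2-a_j^2=4u_jv_j\ne0$. So the squares $a_j^2$ alternate between $1$ and $4$, which is impossible because $k$ is odd.

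Suppose that $f$ is a circular $r$-flow. Then $|a_{j-1}|$ and $|a_j|$ differ by $2\min\{|u_j|,|v_j|\}\ge2$. Since $k$ is odd, the cyclic sequence $|a_1|,\dots,|a_k|$ has two consecutive steps in the same direction. Hence some $|a_j|$ is at least $5$, and $r\ge6$.
\end{proof}

\section{Traces of two-terminal signed graphs}\label{sec:traces}

A \emph{piece} $H=H(x,y)$ is a signed graph with distinct \emph{terminals} $x$ and $y$ that is built by the following rules.
\begin{itemize}
\item A single edge $xy$ is a piece.
\item The \emph{series connection} $\mathcal S(H_1,H_2)$ of two pieces, which identifies the second terminal of $H_1$ with the first terminal of $H_2$, is a piece.
\item The \emph{parallel connection} $\mathcal P(H_1,H_2)$ of two pieces, which identifies their first terminals and identifies their second terminals, is a piece.
\item Adding a negative loop at a terminal of a piece gives a piece.
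\end{itemize}
Every vertex of a piece is a terminal at some stage of its construction. So adding negative loops at arbitrary vertices of a piece again gives a piece. Every cut edge of a piece separates its terminals. In a balanced piece all $xy$-paths have the same sign, which we call the \emph{sign} of the piece. We use the following classical fact.

\begin{proposition}[Duffin \cite{Duffin}]\label{prop:sp}
If $B$ is a $2$-connected signed $K_4$-minor-free graph and $e=xy$ is an edge of $B$, then $B-e$ is a piece with terminals $x$ and $y$.
\end{proposition}

Let $A=\{\pm1,\pm2,\pm3,\pm4\}$. A \emph{$5$-function} is a function $f$ on the half-edges with values in $A$ such that $f(h')=-\sigma(e)f(h)$ for every edge $e$.

\begin{definition}
The \emph{trace} $T(H)$ of a piece $H(x,y)$ is the set of pairs $(a,b)$ for which some $5$-function $f$ on $H$ satisfies the following: $\partial f(x)=a$, $\partial f(y)=-b$, $\partial f=0$ at all other vertices, and $|f(e)|\le2$ on every loop $e$.
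\end{definition}

Traces are invariant under $(a,b)\mapsto(-a,-b)$. For $X,Y\subseteq\mathbb{Z}^2$, let $X+Y$ be the sumset, and let
\[
X\circ Y=\{(a,c):(a,b)\in X\text{ and }(b,c)\in Y\text{ for some }b\}.
\]
Clearly
\[
T(\mathcal S(H_1,H_2))\supseteq T(H_1)\circ T(H_2),\qquad
T(\mathcal P(H_1,H_2))\supseteq T(H_1)+T(H_2).
\]
For $\varepsilon\in\{1,-1\}$, define
\begin{align*}
I^\varepsilon&=\{(t,\varepsilon t):t\in A\},&
\Omega&=I^+\cup I^-,\\
\Lambda^\varepsilon&=\{(a,b)\in A^2:|a-\varepsilon b|\in\{2,4\}\},&
O&=\{(a,b):\{|a|,|b|\}=\{1,3\}\},\\
\Delta&=O\cup\{(a,b):\{|a|,|b|\}=\{2,4\}\}.
\end{align*}
An edge of sign $\varepsilon$ has trace $I^\varepsilon$. If a negative loop is added at the first (resp.\ second) terminal of $H$, then the new trace contains $\Lambda^+\circ T(H)$ (resp.\ $T(H)\circ\Lambda^+$). We will often use the following fact.
\begin{equation}\label{eq:swap}
\text{Each of $\Delta,\Lambda^+,\Lambda^-$ contains $O\cup\{(2,4\varepsilon),(4,2\varepsilon)\}$ for some $\varepsilon$.}
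\end{equation}

Call $\Delta,\Omega,\Lambda^+,\Lambda^-$ the \emph{basic sets}. The next two lemmas describe their behaviour under the two connections.

\begin{lemma}\label{le:series}
Let $X$ be a basic set, and let $Y$ be a basic set or one of $I^+,I^-$. Then each of $X\circ Y$ and $Y\circ X$ contains a basic set.
\end{lemma}

\begin{proof}
Composing with $I^\varepsilon$ multiplies one coordinate by $\varepsilon$, and this permutes the basic sets. So assume that $Y$ is basic. By symmetry it suffices to consider $X\circ Y$.

Suppose that $X$ or $Y$ is $\Delta$ or $\Omega$. Then $X\circ Y$ is invariant under changing the sign of either coordinate, so only absolute values matter. The set $\Omega$ preserves absolute values. By \eqref{eq:swap}, every other basic set can realize the exchange $1\leftrightarrow3$, $2\leftrightarrow4$. Hence $X\circ Y\supseteq\Delta$ if exactly one of $X,Y$ is $\Omega$, and $X\circ Y\supseteq\Omega$ otherwise.

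It remains to consider
\[
\Lambda^\varepsilon\circ\Lambda^\delta=I^\varepsilon\circ\Lambda^+\circ\Lambda^+\circ I^\delta .
\]
It suffices to show that $\Lambda^+\circ\Lambda^+\supseteq\Lambda^-$. The table lists the members $(a,c)$ of $\Lambda^-$ up to negation. For each of them it gives $b\in A$ with $|a-b|,|b-c|\in\{2,4\}$.
\[
\begin{array}{c|cccccccc}
(a,c)&(1,1)&(2,2)&(1,3)&(3,1)&(1,-3)&(3,-1)&(2,-4)&(4,-2)\\\hline
b&3&4&-1&-1&-1&1&-2&2
\end{array}
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{le:parallel}
The following statements hold.
\begin{itemize}
\item[\rm(1)] $I^\varepsilon+I^\varepsilon\supseteq I^\varepsilon\cup\{(0,0)\}$.
\item[\rm(2)] $I^++I^-=\{(a,b):\frac{a+b}2,\frac{a-b}2\in A\}\supseteq\Delta$.
\item[\rm(3)] $I^\varepsilon+O\supseteq\Lambda^\varepsilon$.
\item[\rm(4)] If $X,Y\in\{\Delta,\Lambda^+,\Lambda^-\}$, then $X+Y$ contains $\Delta$ and one of $(1,1)$, $(1,-1)$.
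\end{itemize}
\end{lemma}

\begin{proof}
(1) Each of $0,1,2,3,4$ is a sum of two members of $A$.

(2) Solve $(a,b)=(t,t)+(u,-u)$ for $t$ and $u$.

(3) Changing the sign of the second coordinate if necessary, assume that $\varepsilon=1$. Let $(a,b)\in\Lambda^+$. By negation, assume that $a>b$.

If $a-b=2$, then $a\in\{-2,-1,1,3,4\}$. Subtract $(3,1)$ when $a\in\{-1,1,4\}$, and subtract $(-1,-3)$ when $a\in\{-2,3\}$.

If $a-b=4$, then $a\in\{1,2,3\}$. Subtract $(3,-1)$ when $a\in\{1,2\}$, and subtract $(1,-3)$ when $a=3$.

In every case the difference lies in $I^+$.

(4) By \eqref{eq:swap}, and after changing the sign of the second coordinate if necessary, we may assume that $Y$ contains $(2,4)$ and $(4,2)$. Both $X$ and $Y$ contain $O$. We have
\[
(2,4)=(3,1)+(-1,3),\qquad (4,2)=(1,3)+(3,-1).
\]
Since $O$ is invariant under all sign changes, $X+Y$ contains $\Delta\setminus O$. Furthermore,
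\begin{align*}
(1,3)&=(-3,1)+(4,2),& (3,1)&=(1,-3)+(2,4),\\
(3,-1)&=(-1,-3)+(4,2),& (1,-3)&=(3,1)+(-2,-4),\\
(1,1)&=(-1,-3)+(2,4).
\end{align*}
These identities and their negatives give $O\cup\{(1,1)\}\subseteq X+Y$.
\end{proof}

A piece is a \emph{bead} if it is $\mathcal P(H_1,H_2)$, where $H_1$ and $H_2$ are balanced pieces of opposite signs and each of them has a cut edge.

\begin{lemma}\label{le:trace}
Let $H$ be a piece.
\begin{itemize}
\item[\rm(1)] If $H$ is balanced with sign $\varepsilon$, then $T(H)\supseteq I^\varepsilon$. If in addition $H$ has no cut edge, then $(0,0)\in T(H)$.
\item[\rm(2)] If $H$ is unbalanced, then $T(H)$ contains a basic set.
\item[\rm(3)] If $H$ is an unbalanced parallel connection, then $T(H)\supseteq O$. If in addition $H$ is not a bead, then $T(H)$ contains $(1,1)$ or $(1,-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|E(H)|$. The lemma is clear for a single edge. If $H$ is obtained by adding a loop, then (2) follows from Lemma \ref{le:series}.

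Let $H=\mathcal S(H_1,H_2)$. Then $H$ is balanced if and only if both $H_i$ are, and $H$ has no cut edge if and only if neither $H_i$ has one. So (1) follows from $I^\varepsilon\circ I^\delta=I^{\varepsilon\delta}$, and (2) follows from Lemma \ref{le:series}.

Let $H=\mathcal P(H_1,H_2)$. If $H$ is balanced, then (1) follows from Lemma \ref{le:parallel}(1). So let $H$ be unbalanced. Since $O\subseteq\Delta$, $O\subseteq\Lambda^\varepsilon$ and $(1,-\varepsilon)\in\Lambda^\varepsilon$, each of the following cases gives both (2) and (3).

\smallskip\noindent
Case 1. Both $H_1$ and $H_2$ are balanced.

Their signs are opposite, so $T(H)\supseteq\Delta$ by Lemma \ref{le:parallel}(2). If $H$ is not a bead, then one of the two traces contains $(0,0)$. The other contains $(1,1)$ or $(1,-1)$, and hence so does $T(H)$.

\smallskip\noindent
Case 2. One of the traces $T(H_i)$ contains $\Omega$, and the other contains some $I^\varepsilon$.

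By Lemma \ref{le:parallel}(1) and (2), $T(H)\supseteq I^\varepsilon\cup\Delta$.

\smallskip\noindent
Case 3. One of the traces contains $\Delta$, $\Lambda^+$ or $\Lambda^-$.

By induction, the other trace contains either some $I^\varepsilon$ or one of $\Delta,\Lambda^+,\Lambda^-$. In the first situation $T(H)\supseteq\Lambda^\varepsilon$ by \eqref{eq:swap} and Lemma \ref{le:parallel}(3). In the second, apply Lemma \ref{le:parallel}(4).

\smallskip
By induction these cases are exhaustive.
\end{proof}

Lemma \ref{le:trace}(1) and Proposition \ref{prop:sp}, applied to each block, give the following familiar fact.
\begin{equation}\label{eq:balanced}
\parbox{0.85\textwidth}{A balanced signed $K_4$-minor-free graph without cut edges has a nowhere-zero $5$-flow.}
\end{equation}

The next lemma shows that an unbalanced subgraph attached at a single vertex can imitate a negative loop.

\begin{lemma}\label{le:pole}
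Let $K$ be a connected unbalanced signed $K_4$-minor-free graph, and let $v\in V(K)$. Suppose that for every cut edge $e$, the component of $K-e$ not containing $v$ is unbalanced. Then for each $c\in\{\pm2,\pm4\}$ there is a $5$-function $f$ on $K$ with $\partial f(v)=c$ and $\partial f=0$ at all other vertices.
\end{lemma}

\begin{proof}
We use induction on $|E(K)|$.

Suppose that $v$ lies in at least two blocks. Write $K=K_1\cup K_2$, where $K_1$ and $K_2$ are connected, edge-disjoint, have at least one edge each, and share only the vertex $v$. Both inherit the condition on cut edges. If one of them is balanced, then it has no cut edge, and we apply \eqref{eq:balanced} to it and induction to the other. If both are unbalanced, we apply induction to both and use $2=4-2$ and $4=2+2$.

Now suppose that $v$ lies in a unique block $B$. If $B$ is a loop, then $K=B$, and we give both half-edges the value $c/2$. So assume that $B$ is not a loop. For $w\in V(B)\setminus\{v\}$, let $K_w$ be the component of $K-E(B)$ containing $w$. The pair $(K_w,w)$ inherits the condition on cut edges. If $K_w$ is balanced, then it has a nowhere-zero $5$-flow by \eqref{eq:balanced}. If $K_w$ is unbalanced, then by induction it can produce each of the boundary values $\pm2,\pm4$ at $w$.

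Let $B'$ be obtained from $B$ by adding a negative loop at every $w$ for which $K_w$ is unbalanced. Then $B'$ is unbalanced. It suffices to find the required $5$-function on $B'$ with $|f|\le2$ on the loops.

If $B$ is a single edge $vw$, then $B'$ has a loop at $w$. We use absolute value $|c|$ on $vw$ and $|c|/2$ on the loop, with suitable signs.

Otherwise $B$ is $2$-connected. Take an edge $e=vw$ of $B$, and switch at $w$ if necessary to make $e$ positive. By Proposition \ref{prop:sp}, $H=B'-e$ is a piece with terminals $v$ and $w$. If $H$ is balanced, then it has sign $-1$, because $B'$ is unbalanced. So by Lemma \ref{le:trace} and \eqref{eq:swap}, $T(H)$ contains $I^-$ or $O$. Each of these sets contains a pair $(a,b)\in A^2$ with $a-b=c$. Take a $5$-function on $H$ realizing $(a,b)$, and give $e$ the value $-b$ at $v$ and the value $b$ at $w$. The boundary is then $c$ at $v$ and zero elsewhere.
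\end{proof}

\section{Proof of Theorem \ref{TH:main}}\label{sec:proof}

It suffices to prove the following statement.
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{Every connected flow-admissible signed $K_4$-minor-free graph either has a nowhere-zero $5$-flow, or is an odd necklace with a nowhere-zero $6$-flow.}
\end{equation}
Indeed, if $G$ has a nowhere-zero $5$-flow, then (1)--(4) of Theorem \ref{TH:main} fail, and (5) fails by Lemma \ref{le:necklace}. If $G$ has no such flow, then all five statements hold by \eqref{eq:star} and Lemma \ref{le:necklace}.

Let $G$ be a counterexample to \eqref{eq:star} with as few edges as possible. Then $G$ has no nowhere-zero $5$-flow. By Proposition \ref{prop:adm} and \eqref{eq:balanced}, $G$ is unbalanced. Hence, by Proposition \ref{prop:adm} again,
\begin{equation}\label{eq:adm}
\text{$G-e$ has no balanced component, for every edge $e$.}
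\end{equation}

\subsection{Properties of the smallest counterexample $G$}

\begin{claim}\label{cl:2conn}
$G$ is $2$-connected.
\end{claim}

\begin{proof}
By \eqref{eq:adm}, $G$ has at least two edges. Suppose that $G$ is not a block. Then $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, edge-disjoint, have at least one edge each, and share exactly one vertex $v$.

Suppose that both are unbalanced. By \eqref{eq:adm}, Lemma \ref{le:pole} applies to both. Taking $c=2$ in $G_1$ and $c=-2$ in $G_2$ gives a nowhere-zero $5$-flow of $G$, a contradiction.

So we may assume that $G_1$ is balanced. By \eqref{eq:adm} it has no cut edge, and by \eqref{eq:balanced} it has a nowhere-zero $5$-flow. Hence $G_2$ has none.

Switch $G_1$ to be all-positive. The restriction to $G_1$ of any flow of $G$ has boundary zero outside $v$, and its boundary values sum to zero. So this restriction is a flow, and therefore so is the restriction to $G_2$. Thus $G_2$ is flow-admissible.

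By minimality, $G_2$ is an odd necklace with a nowhere-zero $6$-flow. Adding $V(G_1)$ to the class containing $v$ shows that $G$ is also an odd necklace with a nowhere-zero $6$-flow, a contradiction.
\end{proof}

\begin{claim}\label{cl:two}
$G$ is the parallel connection of two unbalanced pieces $K$ and $H$, where $K$ is itself a parallel connection.
\end{claim}

\begin{proof}
By Proposition \ref{prop:sp}, $G=\mathcal P(e,G-e)$ is a loopless piece for any edge $e$. Among the pieces occurring in a construction of $G$, choose an unbalanced one $K=K(x,y)$ with as few edges as possible. A single edge is balanced, and so is a series connection of balanced pieces. Hence $K=\mathcal P(X,Y)$, where $X$ and $Y$ are balanced pieces of opposite signs.

Let $H$ be the subgraph formed by the edges of $G$ outside $K$. If $H$ is nonempty, then it meets $K$ exactly in $\{x,y\}$, by Claim \ref{cl:2conn}. Adding a new edge $xy$ to $H$ then gives a $2$-connected minor of the underlying graph of $G$. So by Proposition \ref{prop:sp}, $H$ is a piece with terminals $x$ and $y$.

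Suppose that $H$ is empty or balanced. In the latter case we may assume that $H$ has the same sign as $X$. Then $G=\mathcal P(X',Y)$, where $X'=X\cup H$ is a balanced piece. If $X'$ or $Y$ had a cut edge $e'$, then $e'$ would separate $x$ from $y$ in that piece, and $G-e'$ would be balanced. This contradicts \eqref{eq:adm}. So neither piece has a cut edge, and \eqref{eq:balanced} gives a nowhere-zero $5$-flow of $G$, a contradiction. Therefore $H$ is an unbalanced piece.
\end{proof}

Write $H$ as an iterated series connection of pieces, each of which is a single edge or a parallel connection. Together with $K$, these pieces form a ring whose union is $G$. Let $D_1,\dots,D_k$ be the unbalanced members of the ring in cyclic order. By Claim \ref{cl:two}, $k\ge2$, and every $D_j$ is a parallel connection.

Let $Q_j$ be the part of the ring between $D_{j-1}$ and $D_j$, with indices modulo $k$. Each $Q_j$ is a balanced piece or a single vertex. We order the terminals of all these pieces along the ring. Say that $D_j$ \emph{accepts} $(s,s')$ if $T(D_j)$ contains $(\pm s,\pm s')$ for all choices of signs.

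\begin{claim}\label{cl:glue}
There are no integers $s_1,\dots,s_k\in\{0,1,2,3,4\}$ satisfying all of the following conditions.
\begin{itemize}
\item[\rm(a)] If $s_j=0$, then $Q_j$ has no cut edge.
\item[\rm(b)] $D_j$ accepts $(s_j,s_{j+1})$ for $1\le j<k$.
\item[\rm(c)] $T(D_k)$ contains a pair $(a,b)$ with $|a|=s_k$ and $|b|=s_1$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that such integers exist. By Lemma \ref{le:trace}(1) and (a), each $Q_j$ that is a piece has a $5$-function whose two terminal values have absolute value $s_j$. If $Q_j$ is a single vertex, we simply prescribe that the value $\pm s_j$ passes through it. In both cases we may negate the choice for each $j$ independently.

Since $k\ge2$, the parts $Q_k$ and $Q_1$ are distinct. Choose their signs to match the pair $(a,b)$ in (c). By (b), each remaining $D_j$ has a $5$-function matching its two neighbours. Together these functions form a nowhere-zero $5$-flow of $G$, a contradiction.
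\end{proof}

\begin{claim}\label{cl:ring}
The number $k$ is odd, every $D_j$ is a bead, and every $Q_j$ has a cut edge.
\end{claim}

\begin{proof}
By Lemma \ref{le:trace}(3), every $D_j$ accepts $(1,3)$ and $(3,1)$. If $k$ is even, then the sequence $(1,3,\dots,1,3)$ contradicts Claim \ref{cl:glue}. So $k$ is odd, and $k\ge3$.

Suppose that some $D_j$ is not a bead. By cyclic symmetry, assume that $j=k$. By Lemma \ref{le:trace}(3), $T(D_k)$ contains $(1,1)$ or $(1,-1)$. So the sequence $(1,3,\dots,1,3,1)$ contradicts Claim \ref{cl:glue}.

Thus every $D_j$ is a bead. By Lemmas \ref{le:trace}(1) and \ref{le:parallel}(2),
\begin{equation}\label{eq:bead}
\text{$D_j$ accepts $(s,s')$ whenever $\tfrac{s+s'}2,\tfrac{s-s'}2\in A$.}
\end{equation}
In particular, it accepts $(0,2)$, $(2,4)$, $(4,2)$ and $(4,0)$. If some $Q_j$, say $Q_1$, has no cut edge, then the sequence $(0,2,4,\dots,2,4)$ contradicts Claim \ref{cl:glue}.
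\end{proof}

\subsection{The final step}

By Claim \ref{cl:ring}, $D_j=\mathcal P(X_j,Y_j)$, where $X_j$ and $Y_j$ are balanced pieces of opposite signs. Moreover, each of $X_j$, $Y_j$ and $Q_j$ has a cut edge. Choose one cut edge in each of them, and delete these $3k$ edges from $G$.

Each chosen edge separates the terminals of its piece. So the remaining graph has $2k$ components, one for each terminal of each $D_j$. The component of a terminal $z$ of $D_j$ consists of a subgraph of $X_j$, a subgraph of $Y_j$ and a subgraph of the adjacent part $Q_j$ or $Q_{j+1}$. These three subgraphs are balanced and pairwise meet only in $z$, so the component is balanced.

The two components belonging to $D_j$ are joined by exactly two edges, and together they induce a subgraph containing the unbalanced piece $D_j$. The chosen edge of $Q_j$ joins a component belonging to $D_{j-1}$ to a component belonging to $D_j$. Hence $G$ is an odd necklace.

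It remains to find a nowhere-zero $6$-flow. A balanced piece of sign $\varepsilon$ realizes the terminal pair $(5,5\varepsilon)$ with nonzero integer values of absolute value at most $5$. This follows by induction. It is clear for an edge and for a series connection, and for a parallel connection we use $5=4+1$ and Lemma \ref{le:trace}(1).

Now take $(s_1,\dots,s_k)=(1,3,\dots,1,3,5)$. By \eqref{eq:bead}, every $D_j$ accepts $(1,3)$, $(3,1)$, $(3,5)$ and $(5,1)$. So the gluing in the proof of Claim \ref{cl:glue} produces a nowhere-zero $6$-flow of $G$.

Thus $G$ satisfies \eqref{eq:star}, a contradiction. This completes the proof of Theorem \ref{TH:main}. \qed

\end{document}
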